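# A SHORT PROOF OF THE ANTI-DE SITTER CHARACTERIZATION OF WEIL–PETERSSON HOMEOMORPHISMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Diaf, Moriani, Smaï, Smith and Trebeschi proved that three properties of a circle homeomorphism are equivalent: it is Weil–Petersson, its minimal lagrangian extension has square-integrable Beltrami differential, and the maximal surface that it bounds in $\mathbf{AdS}^{2,1}$ has finite renormalized area. We give a short proof of this result. We compare the minimal lagrangian extension directly with a given quasiconformal extension, by a single integration by parts.

## Contents

1. Introduction
2. Preliminaries
3. Comparison with a quasiconformal extension
4. Quasiconformality from integrability
5. Proofs of the main theorems

## 1. Introduction

The *Weil–Petersson class* is the $L^2$ counterpart of the class of quasisymmetric circle homeomorphisms. It appears in the work [Cui00] of Cui, and its Kähler geometry was developed by Takhtajan–Teo in [TT06]. Bishop showed in [Bis25] that it can be detected by minimal surfaces in $\mathbf{H}^3$. In [DMSST26], Diaf–Moriani–Smaï–Smith–Trebeschi obtained two lorentzian characterizations of this class. The purpose of this paper is to give a simpler proof of both.

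**1.1. Minimal lagrangian diffeomorphisms.** We identify $\mathbf{H}^2$ with the unit disk, and $\mathbf{RP}^1$ with its boundary. All homeomorphisms will preserve orientation.

**Definition 1.1.1.** We call a homeomorphism $\varphi$ of $\mathbf{RP}^1$ *Weil–Petersson* if it is absolutely continuous and $\log\varphi'\in H^{1/2}(\mathbf{RP}^1)$.

A diffeomorphism $\Phi$ of $\mathbf{H}^2$ is *minimal lagrangian* if it preserves area and its graph is minimal in $\mathbf{H}^2\times\mathbf{H}^2$. Its *Beltrami differential* is $\mu_\Phi:=\Phi_{\bar z}/\Phi_z$. Every homeomorphism $\varphi$ of $\mathbf{RP}^1$ has a unique minimal lagrangian extension $\Phi_\varphi$, by Bonsante–Schlenker [BS10] in the quasiconformal setting and by Trebeschi [Tre24] in general.

**Theorem A** ([DMSST26]). *For every homeomorphism $\varphi$ of $\mathbf{RP}^1$,*

$$\varphi\text{ is Weil–Petersson}\iff\int_{\mathbf{H}^2}|\mu_{\Phi_\varphi}|^2\,d\mathrm{Area}<\infty .$$

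*Remark* 1.1.2. Neither quasisymmetry of $\varphi$ nor quasiconformality of $\Phi_\varphi$ is assumed. The result of [Tre24] serves only to give meaning to the notation $\Phi_\varphi$, and plays no other part in the proof.

**1.2. Maximal surfaces.** The graph of $\varphi$ is a curve in $\mathbf{RP}^1\times\mathbf{RP}^1=\partial_\infty\mathbf{AdS}^{2,1}$. By [BS10] and Labourie–Toulisse–Wolf [LTW24], it bounds a unique complete maximal spacelike surface $\Sigma_\varphi$, which is a disk. The *renormalized area* of this surface is

$$\mathcal{A}(\Sigma_\varphi):=\int_{\Sigma_\varphi}\|\mathrm{I\!I}\|^2\,d\mathrm{Area}_{\Sigma_\varphi}.$$

**Theorem B** ([DMSST26]). *For every homeomorphism $\varphi$ of $\mathbf{RP}^1$,*

$$\varphi\text{ is Weil–Petersson}\iff\mathcal{A}(\Sigma_\varphi)<\infty .$$

**1.3. Related work.** The difficult implication is that a Weil–Petersson homeomorphism has finite renormalized area. In [DMSST26], this is proven in three stages. Estimates of Bishop first control a dyadic sum of beta numbers. These are then converted into epsilon numbers, which pinch the graph of $\varphi$ between acausal circles. Finally, $\Sigma_\varphi$ is cut into pieces, on each of which a curvature estimate of Seppi applies. None of these stages is needed here. For the converse, we follow Section 6 of [DMSST26], but replace its appeal to Moriani's classification [Mor25] of maximal surfaces of finite total curvature by the fact that $\mathbf{H}^2$ has infinite area.

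The analogue of Theorem A for the quasiconformal *harmonic* extension was proven by Diaf–Marković–Mesbah [DMM26], using approximation by closed surfaces, and by Martin–Yao [MY26], using the direct method. Both papers compare the canonical extension with a competitor of finite anti-holomorphic energy, and we share this strategy. Their arguments rest on harmonic maps minimizing this energy, which minimal lagrangian maps do not do.

The functional suited to minimal lagrangian maps is instead $\int|\partial\Phi|$, studied on closed surfaces by Trapani–Valli [TV95] and Bonsante–Mondello–Schlenker [BMS19]. Their variational description motivated our main identity, although we use none of their results. The weights of Section 3.5 are of the type introduced by Agmon [Agm82].

**1.4. Idea of the proof and structure of the paper.** Let $f$ be a minimal lagrangian diffeomorphism, and let $g$ be a quasiconformal map with the same boundary values. We record the displacement from $f$ to $g$ as a vector field $v$. Bochner's formula for $v$, combined with the Codazzi equation of $f$, expresses the renormalized area density plus $|v|^2$ as an exact form plus terms controlled by $|\bar\partial g|^2+|v|^4$. Since $v$ tends to zero at infinity, the term $|v|^2$ absorbs both $|v|^4$ and the error made by cutting off.

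Section 2 collects standard facts. Section 3 carries out the above argument. Section 4 treats the converse, and Section 5 deduces Theorems A and B.

## 2. Preliminaries

We denote by $h:=4|dz|^2/(1-|z|^2)^2$ the hyperbolic metric and by $d\mathrm{Area}$ its area form. Unless otherwise indicated, norms and integrals are taken with respect to $h$.

**2.1. Quasiconformal maps.** We use the following result of Shen to pass between Definition 1.1.1 and the original definition of the Weil–Petersson class.

**Theorem 2.1.1** ([She18, Theorem 1.1]). *A homeomorphism of $\mathbf{RP}^1$ is Weil–Petersson if and only if it has a quasiconformal extension $G:\mathbf{H}^2\to\mathbf{H}^2$ with $\int|\mu_G|^2\,d\mathrm{Area}<\infty$.*

We also need some classical facts (see [LV73]). Quasiconformal maps lie in $W^{1,2}_{\mathrm{loc}}$, have quasiconformal inverses, and satisfy the change of variables formula. Moreover, consider a sequence of $K$-quasiconformal homeomorphisms of the disk. If they all fix $0$, or if their boundary values converge uniformly to a homeomorphism, then a subsequence converges uniformly on the closed disk to a $K$-quasiconformal homeomorphism.

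**2.2. Maximal pairs.** It is convenient to treat maximal surfaces and minimal lagrangian maps together.

**Definition 2.2.1.** A *maximal pair* $(\mathrm{I},A)$ on an open disk consists of a complete riemannian metric $\mathrm{I}$ and a self-adjoint endomorphism field $A$ with eigenvalues $\pm\lambda$, where $0\leqslant\lambda\leqslant1$, satisfying the Codazzi and Gauss equations

$$d^{\nabla}A=0\qquad\text{and}\qquad K_{\mathrm I}=\lambda^2-1 .$$

The induced metric and shape operator of $\Sigma_\varphi$ form a maximal pair, with $\|\mathrm{I\!I}\|^2=2\lambda^2$. The bound $\lambda\leqslant1$ is Ishihara's theorem [Ish88]. Away from the zeros of $\lambda$ we have $\Delta\log\lambda=2(\lambda^2-1)$, so that, by the strong maximum principle, either $\lambda<1$ everywhere or $\lambda\equiv1$.

Now let $\Phi$ be a diffeomorphism of $\mathbf{H}^2$, and let $b$ be the positive self-adjoint endomorphism field such that $\Phi^*h=h(b\,\cdot,b\,\cdot)$. Recall (see [Lab92, KS07]) that $\Phi$ is minimal lagrangian if and only if

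$$\det b=1\qquad\text{and}\qquad d^{\nabla^h}b=0. \tag{2.1}$$

In this case, following [KS07], we set

$$T:=\tfrac12(\mathrm{Id}+b),\qquad \mathrm{I}:=h(T\cdot,T\cdot),\qquad A:=J(\mathrm{Id}+b)^{-1}(\mathrm{Id}-b), \tag{2.2}$$

where $J$ is the complex structure of $\mathrm I$.

This is a maximal pair with $\lambda<1$, which we call the *pair of $\Phi$*. Indeed, $\mathrm I$ is complete since $\mathrm I\geqslant h/4$. The eigenvalues of $b$ are $(1\pm\lambda)/(1\mp\lambda)$, so that $\det T=1/(1-\lambda^2)$. Since $T$ is Codazzi, the Levi-Civita connection of $\mathrm I$ is $T^{-1}\nabla^hT$. It follows that $K_{\mathrm I}=-1/\det T=\lambda^2-1$ and that $A$ is Codazzi.

Denote $a:=a_\Phi:=\frac12\operatorname{tr}b\geqslant1$. From the eigenvalues of $b$, we obtain

$$a=\frac{1+\lambda^2}{1-\lambda^2},\qquad|\mu_\Phi|=\frac{2\lambda}{1+\lambda^2},\qquad d\mathrm{Area}=(1-\lambda^2)\,d\mathrm{Area}_{\mathrm I}. \tag{2.3}$$

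In particular, $\Phi$ is quasiconformal if and only if $\sup\lambda<1$, and

$$(a-1)\,d\mathrm{Area}=2\lambda^2\,d\mathrm{Area}_{\mathrm I},\qquad|\mu_\Phi|^2=1-a^{-2}\leqslant2(a-1). \tag{2.4}$$

**Theorem 2.2.2** ([BS10, Theorem 1.4 and Proposition 1.5]). *Let $\varphi$ be a homeomorphism of $\mathbf{RP}^1$.*

(1) *If $\varphi$ has a quasiconformal extension, then it has exactly one quasiconformal minimal lagrangian extension.*

(2) *Such an extension $\Phi$ exists if and only if $\sup\lambda<1$ on $\Sigma_\varphi$. In this case, the Gauss map identifies the pair of $\Sigma_\varphi$ with that of $\Phi$, up to the sign of $A$.*

By (2.4), in the situation of this theorem,

$$\mathcal{A}(\Sigma_\varphi)=\int_{\mathbf{H}^2}(a_\Phi-1)\,d\mathrm{Area}. \tag{2.5}$$

**2.3. Interior regularity.** The following estimate is standard.

**Lemma 2.3.1.** *For every $k$, there exists $C_k>0$ such that every maximal pair satisfies $\|\nabla^kA\|_{\mathrm I}\leqslant C_k$.*

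*Proof.* The metric $\mathrm I$ is complete and simply connected with curvature in $[-1,0]$, and so has infinite injectivity radius. By [JK82], every point is therefore the centre of a harmonic chart of universal size, in which $\mathrm I$ is uniformly equivalent to the euclidean metric and uniformly bounded in $C^{1,1/2}$.

In this chart, the Codazzi equation is a linear first-order elliptic system for the trace-free tensor $A$, whose coefficients depend on $\mathrm I$ and $\partial\mathrm I$. The metric satisfies an elliptic system $\mathrm I^{kl}\partial_k\partial_l\mathrm I_{ij}=-2K_{\mathrm I}\mathrm I_{ij}+Q_{ij}(\mathrm I,\partial\mathrm I)$, where $K_{\mathrm I}=\frac12\|A\|^2-1$. Since $\|A\|^2\leqslant2$, interior Schauder estimates, applied to the two systems in turn, bound all derivatives of $A$ and $\mathrm I$ at the centre. $\square$

**Corollary 2.3.2.** *If a sequence $(f_n)$ of $K$-quasiconformal minimal lagrangian diffeomorphisms converges locally uniformly to a homeomorphism $f_\infty$ of $\mathbf{H}^2$, then the convergence is locally smooth, and $f_\infty$ is minimal lagrangian.*

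*Proof.* By (2.3), the pairs of these maps satisfy $\lambda\leqslant\lambda_0$ for some fixed $\lambda_0<1$. By (2.2), $T=(\mathrm{Id}-JA)^{-1}$ and $\nabla^h=T\nabla^{\mathrm I}T^{-1}$. Lemma 2.3.1 thus bounds $b_n$, $b_n^{-1}$ and all their $h$-covariant derivatives, uniformly in $n$. Since $f_n$ is an isometry from $h(b_n\cdot,b_n\cdot)$ to $h$, its derivatives of every order are locally uniformly bounded. The convergence is therefore smooth, and (2.1) passes to the limit. $\square$

## 3. Comparison with a quasiconformal extension

This section contains the main step of the proof.

**3.1. The comparison theorem.** For a quasiconformal homeomorphism $g$ of $\mathbf{H}^2$, denote

$$|\bar\partial g|:=\frac{1-|z|^2}{1-|g|^2}\,|g_{\bar z}| .$$

This quantity is natural under composition on either side with orientation-preserving isometries.

**Theorem 3.1.1.** *Let $f$ and $g$ be quasiconformal homeomorphisms of $\mathbf{H}^2$ with the same boundary values, and suppose that $f$ is minimal lagrangian. If $\int|\bar\partial g|^2\,d\mathrm{Area}<\infty$, then $\int(a_f-1)\,d\mathrm{Area}<\infty$.*

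Theorem 3.1.1 is proven in Section 3.5. Throughout this section, $f$ and $g$ satisfy its hypotheses.

**3.2. The displacement field.** Consider the forms

$$\omega:=\frac{2\,dz}{1-|z|^2}\qquad\text{and}\qquad\alpha:=\frac{2\operatorname{Im}(\bar z\,dz)}{1-|z|^2},$$

and let $D:=d+i\alpha\wedge$ act on complex-valued forms. This is the Levi-Civita connection of $h$ in the trivialization given by $\omega$. We have

$$D\omega=0,\qquad D^2=i\,d\mathrm{Area},\qquad\bar\omega\wedge\omega=2i\,d\mathrm{Area}. \tag{3.1}$$

Let $\theta$ be a smooth branch of $\arg f_z$. The polar decomposition of $df$ reads

$$f^*\omega=e^{i\theta}\eta,\qquad\text{where}\qquad\eta:=\omega\circ b=a\omega+c\bar\omega ,$$

where $a=a_f$ and $c$ is a complex function. Conditions (2.1) become

$$a^2-|c|^2=1\qquad\text{and}\qquad D\eta=0. \tag{3.2}$$

Pulling back $D\omega=0$ through $f$ gives $d\eta+i(d\theta+f^*\alpha)\wedge\eta=0$. The real form $d\theta+f^*\alpha-\alpha$ therefore has zero wedge product with $\eta$, and hence also with $\bar\eta$. Since these two forms are pointwise independent,

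$$f^*\alpha=\alpha-d\theta. \tag{3.3}$$

We define the *displacement field* by

$$v:=e^{-i\theta}u,\qquad\text{where}\qquad u:=\frac{g-f}{1-\bar fg}.$$

This function is continuous and lies in $W^{1,2}_{\mathrm{loc}}$, and $|v|=\tanh\big(\frac12d_h(f,g)\big)<1$. Finally, we denote $t:=a-1$, and we define $\beta$, $\xi$, $p$ and $q$ by

$$\beta:=\eta-\omega=t\omega+c\bar\omega,\qquad\xi:=2Dv+\beta=p\omega+q\bar\omega. \tag{3.4}$$

**Lemma 3.2.1.** *Almost everywhere, $|q|\leqslant a|v|^2+|\bar\partial g|$.*

*Proof.* Using the identities

$$\frac1{1-\bar fg}=\frac{1+\bar fu}{1-|f|^2}\qquad\text{and}\qquad\frac g{1-\bar fg}=\frac{u+f}{1-|f|^2},$$

we obtain

$$du=\frac{\kappa\,dg}{1-|g|^2}-\frac{(1+\bar fu)\,df}{1-|f|^2}+\frac{u(u+f)\,d\bar f}{1-|f|^2},\qquad\text{where}\qquad\kappa:=\frac{(1-|f|^2)(1-|g|^2)}{(1-\bar fg)^2}.$$

Note that $|\kappa|=1-|u|^2\leqslant1$. Since $if^*\alpha=(\bar f\,df-f\,d\bar f)/(1-|f|^2)$, this rearranges to

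$$2(du+iu\,f^*\alpha)=\kappa\,g^*\omega-f^*\omega+u^2\,\overline{f^*\omega}.$$

By (3.3), $Dv=e^{-i\theta}(du+iu\,f^*\alpha)$. Hence

$$\xi+\omega=2Dv+\eta=v^2\bar\eta+e^{-i\theta}\kappa\,g^*\omega .$$

The coefficient of $\bar\omega$ in $\bar\eta$ is $a$, and its coefficient in $g^*\omega$ has modulus $|\bar\partial g|$. The result follows. $\square$

**3.3. The main identity.** The next lemma holds for any function $v\in W^{1,2}_{\mathrm{loc}}$, with $\xi$, $p$ and $q$ defined by (3.4).

**Lemma 3.3.1.** *The real $1$-form $Y:=\operatorname{Im}\big(\bar v\,(\xi+\beta)\big)$ satisfies, in the sense of distributions,*

$$dY=\big(|p|^2-|q|^2+2t+2|v|^2\big)\,d\mathrm{Area}. \tag{3.5}$$

*Proof.* Both $Y$ and the right-hand side of (3.5) depend continuously in $L^1_{\mathrm{loc}}$ on $v\in W^{1,2}_{\mathrm{loc}}$, so we may suppose that $v$ is smooth. By (3.1) and (3.2), $D\beta=0$, and so

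$$D(\xi+\beta)=2D^2v=2iv\,d\mathrm{Area}.$$

Since $2Dv=\xi-\beta$, the Leibniz rule gives

$$dY=\tfrac12\operatorname{Im}\big((\bar\xi-\bar\beta)\wedge(\xi+\beta)\big)+2|v|^2\,d\mathrm{Area}.$$

The cross term $\bar\xi\wedge\beta-\bar\beta\wedge\xi$ is real, and so does not contribute. By (3.1),

$$\bar\xi\wedge\xi=2i(|p|^2-|q|^2)\,d\mathrm{Area}\qquad\text{and}\qquad\bar\beta\wedge\beta=2i(t^2-|c|^2)\,d\mathrm{Area}.$$

Finally, $|c|^2=a^2-1=t^2+2t$, and (3.5) follows. $\square$

**Corollary 3.3.2.** *For every compactly supported Lipschitz function $\psi\geqslant0$,*

$$\int\psi^2\Big(2t-\tfrac12(t+|c|)^2+2|v|^2-2|q|^2\Big)\,d\mathrm{Area}\leqslant4\int|d\psi|^2|v|^2\,d\mathrm{Area}. \tag{3.6}$$

*Proof.* We have $\int\psi^2\,dY=-2\int\psi\,d\psi\wedge Y$ and $|Y|\leqslant|v|\,(|p|+|q|+t+|c|)$. Now use (3.5) together with

$$\begin{aligned}
2\psi|d\psi||v||p|&\leqslant\psi^2|p|^2+|d\psi|^2|v|^2,\\
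2\psi|d\psi||v||q|&\leqslant\psi^2|q|^2+|d\psi|^2|v|^2,\\
2\psi|d\psi||v|(t+|c|)&\leqslant\tfrac12\psi^2(t+|c|)^2+2|d\psi|^2|v|^2 .
\end{aligned}$$

The terms in $|p|^2$ cancel, and (3.6) remains. $\square$

**3.4. Behaviour at infinity.** We now show that $t$ and $v$ are small near infinity. No rate of decay is required. The rescaling argument is the one used for symmetric homeomorphisms (compare [Sep24, Theorem 5.2.2]).

**Lemma 3.4.1.** *Both $t(z)$ and $v(z)$ tend to $0$ as $|z|$ tends to $1$.*

*Proof.* Let $(z_n)$ leave every compact subset of $\mathbf{H}^2$. It suffices to prove the result along a subsequence. Choose orientation-preserving isometries $R_n$ and $S_n$ such that $R_n(0)=z_n$ and $S_n(g(z_n))=0$, and denote

$$f_n:=S_n\circ f\circ R_n\qquad\text{and}\qquad g_n:=S_n\circ g\circ R_n .$$

These maps are uniformly quasiconformal, and $g_n(0)=0$. We may thus suppose that $(g_n)$ converges uniformly on the closed disk to a homeomorphism $g_\infty$. For every compact subset $B$ of $\mathbf{H}^2$,

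$$\int_B|\bar\partial g_n|^2\,d\mathrm{Area}=\int_{R_n(B)}|\bar\partial g|^2\,d\mathrm{Area}\longrightarrow0 .$$

Thus $(g_\infty)_{\bar z}=0$ in the sense of distributions. It follows that $g_\infty$ is holomorphic, and is therefore a rotation.

Since $f_n$ and $g_n$ have the same boundary values, we may suppose that $(f_n)$ also converges uniformly on the closed disk. By Corollary 2.3.2, the convergence is locally smooth, and the limit $f_\infty$ is a quasiconformal minimal lagrangian diffeomorphism. It has the same boundary values as the rotation $g_\infty$, so that $f_\infty=g_\infty$ by Theorem 2.2.2(1). Hence

$$|v(z_n)|=|f_n(0)|\longrightarrow0\qquad\text{and}\qquad t(z_n)=a_{f_n}(0)-1\longrightarrow0,$$

as desired. $\square$

**3.5. Removing the cut-off.** It remains to choose $\psi$.

*Proof of Theorem 3.1.1.* By (3.2) and Lemma 3.2.1,

$$(t+|c|)^2=t\big(\sqrt t+\sqrt{t+2}\big)^2\qquad\text{and}\qquad2|q|^2\leqslant4a^2|v|^4+4|\bar\partial g|^2 .$$

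By Lemma 3.4.1, outside some compact set,

$$\big(\sqrt t+\sqrt{t+2}\big)^2\leqslant3\qquad\text{and}\qquad4a^2|v|^2\leqslant\tfrac29 .$$

Outside this set, the bracket in (3.6) is therefore at least $\frac12t+\frac{16}9|v|^2-4|\bar\partial g|^2$. Over this set, $t$ and $v$ are bounded. Since $|\bar\partial g|^2$ is integrable, there exists a constant $M$ such that, for *every* compactly supported Lipschitz function $\psi$ with values in $[0,1]$,

$$\int\psi^2\Big(\tfrac12t+\tfrac{16}9|v|^2\Big)\,d\mathrm{Area}\leqslant M+4\int|d\psi|^2|v|^2\,d\mathrm{Area}. \tag{3.7}$$

For $N\geqslant1$, define

$$\psi_N:=\min\Big(1,\;N(1-|z|^2)^{2/3}\Big).$$

The hyperbolic norm of $d\log(1-|z|^2)$ is $|z|$, so that $|d\psi_N|\leqslant\frac23\psi_N$ almost everywhere. Moreover $\int\psi_N^2\,d\mathrm{Area}<\infty$, since $(1-|z|^2)^{-2/3}$ is Lebesgue integrable over the disk.

Apply (3.7) to $\psi:=\max(\psi_N-\delta,0)$, and let $\delta$ decrease to $0$. By monotone convergence,

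$$\int\psi_N^2\Big(\tfrac12t+\tfrac{16}9|v|^2\Big)\,d\mathrm{Area}\leqslant M+\tfrac{16}9\int\psi_N^2|v|^2\,d\mathrm{Area}.$$

The last integral is finite because $|v|<1$, and may therefore be cancelled. Thus $\int\psi_N^2\,t\,d\mathrm{Area}\leqslant2M$. Letting $N$ tend to infinity yields $\int t\,d\mathrm{Area}\leqslant2M$, and this completes the proof. $\square$

*Remark* 3.5.1. Any exponent strictly between $1/2$ and $1/\sqrt2$ could replace $2/3$. The lower bound makes $\psi_N$ square-integrable, and the upper bound allows the gradient term to be absorbed.

## 4. Quasiconformality from integrability

We now show that either of the two integrability conditions keeps $\lambda$ away from $1$.

**4.1. A dichotomy.** The argument of the following lemma is that of [DMSST26, Lemma 6.4.3].

**Lemma 4.1.1.** *Let $(\mathrm I,A)$ be a maximal pair such that $\int\lambda^2(1-\lambda^2)\,d\mathrm{Area}_{\mathrm I}<\infty$. Outside some compact set, either $\lambda<1/2$ everywhere or $\lambda>1/2$ everywhere.*

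*Proof.* By Lemma 2.3.1, $\lambda=\|A\|/\sqrt2$ is $L$-Lipschitz for some $L>0$. Consider the ball of radius $1/(4L)$ about a point where $\lambda=1/2$. Over this ball $1/4\leqslant\lambda\leqslant3/4$, so that $\lambda^2(1-\lambda^2)\geqslant1/20$. Since $K_{\mathrm I}\leqslant0$, the ball has area at least $\pi/(16L^2)$.

There cannot be infinitely many disjoint such balls, so the level set $\{\lambda=1/2\}$ is contained in some closed ball. By the Cartan–Hadamard theorem, this ball is compact and has connected complement, and the result follows. $\square$

**4.2. Excluding the second alternative.**

**Lemma 4.2.1.** *Every minimal lagrangian diffeomorphism $\Phi$ of $\mathbf{H}^2$ with $\int|\mu_\Phi|^2\,d\mathrm{Area}<\infty$ is quasiconformal.*

*Proof.* By (2.3),

$$|\mu_\Phi|^2\,d\mathrm{Area}=\frac{4\lambda^2(1-\lambda^2)}{(1+\lambda^2)^2}\,d\mathrm{Area}_{\mathrm I}\geqslant\lambda^2(1-\lambda^2)\,d\mathrm{Area}_{\mathrm I},$$

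so that Lemma 4.1.1 applies to the pair of $\Phi$. In the second alternative, $|\mu_\Phi|>4/5$ outside a compact set. This is impossible, since $\mathbf{H}^2$ has infinite area. Thus $\lambda<1/2$ outside a compact set. Since $\lambda$ is continuous and everywhere less than $1$, it follows that $\sup\lambda<1$. $\square$

**Lemma 4.2.2.** *If $\mathcal{A}(\Sigma_\varphi)<\infty$, then $\sup\lambda<1$ on $\Sigma_\varphi$.*

*Proof.* Since $\lambda^2$ is integrable, Lemma 4.1.1 applies. Since $\Sigma_\varphi$ is complete, simply connected and non-positively curved, it has infinite area, and this excludes the second alternative. In particular $\lambda\not\equiv1$, so that $\lambda<1$ everywhere, and we conclude as before. $\square$

## 5. Proofs of the main theorems

*Proof of Theorems A and B.* Suppose first that $\varphi$ is Weil–Petersson. Let $G$ be an extension as in Theorem 2.1.1, and let $\Phi=\Phi_\varphi$ be the quasiconformal minimal lagrangian extension given by Theorem 2.2.2(1). Denote

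$$f:=\Phi^{-1}\qquad\text{and}\qquad g:=G^{-1}.$$

These maps are quasiconformal with boundary values $\varphi^{-1}$. Furthermore, $f$ is minimal lagrangian, since its graph is that of $\Phi$ with the factors exchanged. Denoting by $\mathrm{Jac}(g)$ the hyperbolic jacobian of $g$, we have, almost everywhere,

$$|\bar\partial g|^2=\frac{|\mu_g|^2}{1-|\mu_g|^2}\,\mathrm{Jac}(g)\qquad\text{and}\qquad|\mu_g|=|\mu_G|\circ g .$$

Since $\|\mu_G\|_{L^\infty}<1$, changing variables yields

$$\int|\bar\partial g|^2\,d\mathrm{Area}=\int\frac{|\mu_G|^2}{1-|\mu_G|^2}\,d\mathrm{Area}<\infty .$$

By Theorem 3.1.1, $a_f-1$ is integrable. The two singular values of $d\Phi$ are reciprocal, so that $a_\Phi=a_f\circ\Phi$. Since $\Phi$ preserves area, $a_\Phi-1$ is also integrable. By (2.4) and (2.5),

$$\int|\mu_\Phi|^2\,d\mathrm{Area}\leqslant2\int(a_\Phi-1)\,d\mathrm{Area}=2\mathcal{A}(\Sigma_\varphi)<\infty .$$

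This proves the direct implication in both theorems.

Suppose now that $\varphi$ has a minimal lagrangian extension with square-integrable Beltrami differential. By Lemma 4.2.1, this extension is quasiconformal, and so $\varphi$ is Weil–Petersson by Theorem 2.1.1. This proves Theorem A.

Suppose finally that $\mathcal{A}(\Sigma_\varphi)<\infty$. By Lemma 4.2.2 and Theorem 2.2.2(2), $\varphi$ has a quasiconformal minimal lagrangian extension. By (2.4) and (2.5), its Beltrami differential is square-integrable, and so $\varphi$ is Weil–Petersson by Theorem 2.1.1. This proves Theorem B. $\square$

## References

[Agm82] S. Agmon, *Lectures on exponential decay of solutions of second-order elliptic equations*, Princeton University Press, 1982.

[Bis25] C. J. Bishop, *Weil–Petersson curves, β-numbers, and minimal surfaces*, Ann. of Math. (2025).

[BMS19] F. Bonsante, G. Mondello, J.-M. Schlenker, *Minimizing immersions of a hyperbolic surface in a hyperbolic 3-manifold*, arXiv:1910.06557.

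[BS10] F. Bonsante, J.-M. Schlenker, *Maximal surfaces and the universal Teichmüller space*, Invent. Math. 182 (2010), 279–333. Numbering as in arXiv:0911.4124.

[Cui00] G. Cui, *Integrably asymptotic affine homeomorphisms of the circle and Teichmüller spaces*, Sci. China Ser. A 43 (2000).

[DMM26] F. Diaf, V. Marković, A. Mesbah, *Harmonic extension of Weil–Petersson circle homeomorphisms*, arXiv:2606.11141.

[DMSST26] F. Diaf, A. Moriani, R. Smaï, G. A. Smith, E. Trebeschi, *Weil–Petersson homeomorphisms, minimal lagrangian diffeomorphisms, and maximal surfaces in anti-de Sitter space*, arXiv:2604.17804.

[Ish88] T. Ishihara, *Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature*, Michigan Math. J. 35 (1988).

[JK82] J. Jost, H. Karcher, *Geometrische Methoden zur Gewinnung von a-priori-Schranken für harmonische Abbildungen*, Manuscripta Math. 40 (1982).

[KS07] K. Krasnov, J.-M. Schlenker, *Minimal surfaces and particles in 3-manifolds*, Geom. Dedicata 126 (2007).

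[Lab92] F. Labourie, *Surfaces convexes dans l'espace hyperbolique et $\mathbf{CP}^1$-structures*, J. London Math. Soc. 45 (1992).

[LTW24] F. Labourie, J. Toulisse, M. Wolf, *Plateau problems for maximal surfaces in pseudo-hyperbolic spaces*, Ann. Sci. Éc. Norm. Supér. 57 (2024).

[LV73] O. Lehto, K. I. Virtanen, *Quasiconformal mappings in the plane*, 2nd ed., Springer, 1973.

[MY26] G. Martin, C. Yao, *Integrable distortion I: Weil–Petersson circle homeomorphisms and the Schoen conjecture*, arXiv:2610.25580.

[Mor25] A. Moriani, *Polygonal surfaces in pseudo-hyperbolic spaces*, arXiv:2402.13197.

[Sep24] A. Seppi, *Asymptotic Plateau problems, their generalizations, and applications to geometric structures*, habilitation thesis, Institut Fourier, 2024.

[She18] Y. Shen, *Weil–Petersson Teichmüller space*, Amer. J. Math. 140 (2018).

[TT06] L. A. Takhtajan, L.-P. Teo, *Weil–Petersson metric on the universal Teichmüller space*, Mem. Amer. Math. Soc. 183 (2006).

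[TV95] S. Trapani, G. Valli, *One-harmonic maps on Riemann surfaces*, Comm. Anal. Geom. 3 (1995).

[Tre24] E. Trebeschi, doctoral thesis, 2024, Theorem L.
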